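# Optimal motion, coherence and non-Markovianity of a qubit inside a leaky cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit traveling fast at constant velocity through a leaky cavity keeps its coherence longer than a qubit at rest. We determine the best protection that any motion can provide. For every coupling strength, cavity width and mean kinetic energy, we find exactly the smallest coherence decay rate among all trajectories, with an explicit bound valid at every time. Uniform motion is optimal at all energies if and only if the resting qubit is Markovian. Otherwise there is a critical speed, below which the optimal qubit rests for part of the time and travels at the critical speed for the remainder. In that regime slow uniform motion is worse than rest. We also show that motion need not weaken memory effects. The largest attainable non-Markovianity grows linearly with the speed, and a small velocity ripple produces linear growth at a nearly optimal decay rate.

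## 1. Introduction

An open quantum system loses coherence to its surroundings. The loss is irreversible in the Markovian regime, while in the non-Markovian regime part of the information returns to the system [1,2]. The resulting revivals fade, so long storage times call for some form of control.

Motion is one such control. Mortezapour, Ahmadi Borji, Park and Lo Franco [3] studied a qubit moving at constant velocity in a leaky cavity, using the model of Ref. [4] and its exact solution by Park [5]. By evaluating that solution at selected parameters, they concluded that a faster qubit preserves coherence better and that its non-Markovianity is eventually weakened. Constant-velocity studies were later extended to quantum witnesses [6], many qubits [7] and speed limits [8]. Protection by motion has also been proposed for accelerated qubits [9] and observed for shuttled spins [10]. These works do not determine the best motion or the limit on what motion can achieve.

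The closest optimization results concern modulation by external fields. Gordon, Kurizki and Lidar [11] and Clausen, Bensky and Kurizki [12] minimized decoherence under a quadratic energy constraint, to second order in the system–bath coupling. At strong coupling, Ansel *et al.* [13] numerically optimized the frequency of a qubit in a Lorentzian reservoir.

Here we impose a constraint of the kind used in Refs. [11,12], which for a moving qubit fixes the mean kinetic energy. We find the optimal decay rate in the model of Ref. [3] without any expansion in the coupling. The solution shows a transition from uniform to intermittent motion that is absent at weak coupling.

Section 2 gives the dynamics along an arbitrary trajectory. Section 3 poses the optimization problem and treats uniform motion. Section 4 recalls the measure of non-Markovianity. The results are stated and proved in Sec. 5, and Sec. 6 summarizes them and their scope.

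## 2. Model and state vector evolution

A qubit with excited state $|a\rangle$, ground state $|b\rangle$ and frequency $\omega_0$ follows a classical trajectory $z(t)$ in a cavity with a mirror at $z=l$. The Hamiltonian is that of Ref. [3] with $vt$ replaced by $z(t)$ (we set $\hbar=1$):

$$
\hat H=\omega_0|a\rangle\langle a|+\sum_k\omega_k a_k^\dagger a_k+\sum_k\sin[k(z(t)-l)]\,\big(g_k|a\rangle\langle b|a_k+\mathrm{h.c.}\big).
$$

The spectral density is $J(\omega)=\gamma\lambda^2/\{2\pi[(\omega-\omega_0)^2+\lambda^2]\}$. The cavity is thus resonant with the qubit, as in all the results of Ref. [3].

The field starts in the vacuum. In the interaction picture, the initial state $(\alpha|a\rangle+\beta|b\rangle)|0\rangle$ evolves into

$$
\alpha A(t)|a\rangle|0\rangle+\beta|b\rangle|0\rangle+\sum_kB_k(t)|b\rangle|1_k\rangle ,
$$

where $\dot A=-\int_0^tF(t,t')A(t')\,dt'$ and $A(0)=1$. As in Refs. [3,5], we take the continuum limit $l\to\infty$ and extend the frequency integral to the real line. This gives

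$$
F(t,t')=g^2e^{-\lambda(t-t')}\cos\!\Big[\frac{\omega_0-i\lambda}{c}\big(z(t)-z(t')\big)\Big],\qquad g^2=\frac{\gamma\lambda}{4}. \tag{1}
$$

Since $\lambda\ll\omega_0$, we replace $\omega_0-i\lambda$ by $\omega_0$. The effect of this replacement on our bound is estimated in Sec. 5.5.

Let $k_0=\omega_0/c$. The motion enters through the Doppler shift $\delta(t)=k_0\dot z(t)$, which may be any real, locally square-integrable function. In the spirit of the pseudomode method [14], define real variables $x,y$ by

$$
x+iy=g\int_0^te^{-\lambda(t-t')+ik_0[z(t)-z(t')]}A(t')\,dt' .
$$

The real vector $X=(A,x,y)$ then obeys

$$
\dot A=-gx,\qquad \dot x=gA-\lambda x-\delta y,\qquad \dot y=\delta x-\lambda y, \tag{2}
$$

with $X(0)=(1,0,0)$. In particular,

$$
\frac{d}{dt}|X|^2=-2\lambda(x^2+y^2). \tag{3}
$$

## 3. Coherence

We quantify coherence by the sum of the moduli of the off-diagonal elements of the density matrix [15]. For $\alpha=\beta=1/\sqrt2$ it equals $C(t)=|A(t)|$. We seek the largest $C(T)$ among all trajectories with

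$$
\frac1T\int_0^T\delta(t)^2\,dt\le\Omega^2 . \tag{4}
$$

This says that the root-mean-square speed is at most $\Omega/k_0$, so it bounds the mean kinetic energy.

**Rest.** For $\delta=0$ we have $\ddot A+\lambda\dot A+g^2A=0$, and the decay rate is

$$
\kappa_0=\tfrac12\,\mathrm{Re}\big(\lambda-\sqrt{\lambda^2-\gamma\lambda}\big)\le\min(g,\lambda/2).
$$

If $\lambda<\gamma$, then $\kappa_0=\lambda/2$ and $A$ oscillates at the frequency $\nu=\sqrt{g^2-\lambda^2/4}$.

**Uniform motion.** For $\delta=\Omega>0$, the Laplace transform of $A$ is [5]

$$
\frac{(s+\lambda)^2+\Omega^2}{s[(s+\lambda)^2+\Omega^2]+g^2(s+\lambda)} .
$$

Its poles $s=-\kappa$ solve $\kappa[(\lambda-\kappa)^2+\Omega^2]=g^2(\lambda-\kappa)$. The three roots sum to $2\lambda$, and all real roots lie in $(0,\lambda)$. The equation can be written as $\Omega^2=E(\kappa)$, where

$$
E(\kappa)=\frac{\lambda-\kappa}{\kappa}\,(g^2-\lambda\kappa+\kappa^2). \tag{5}
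$$

On $(0,\kappa_0)$ both factors are positive and have negative derivatives, so $E'<0$. There we also have $E''=2g^2\lambda/\kappa^3-2>0$. The endpoint value $E(\kappa_0)$ is $0$ for $\lambda\ge\gamma$ and $\nu^2$ for $\lambda<\gamma$.

For $\Omega^2>E(\kappa_0)$, let $\kappa_u(\Omega)$ be the unique root in $(0,\kappa_0)$. It is a decreasing, strictly convex function of $\Omega^2$, and $\kappa_u\sim g^2\lambda/\Omega^2$ as $\Omega\to\infty$. The other two roots have real parts greater than $\lambda-\kappa_u>\kappa_u$. Hence

$$
A(t)\sim Z\,e^{-\kappa_u t}\quad(t\to\infty),\qquad Z\ne0. \tag{6}
$$

**The critical speed.** The tangent to the graph of $\kappa_u$ against $\Omega^2$, at the point where $\kappa_u=\kappa$, is the line $h-\mu\Omega^2$ with

$$
\mu=-\frac1{E'(\kappa)}=\frac{\kappa^2}{g^2\lambda-2\kappa^2(\lambda-\kappa)},\qquad h=\kappa+\mu E(\kappa). \tag{7}
$$

The intercept $h(\kappa)$ increases strictly from $0$, because $h'=EE''/E'^2>0$.

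If $\lambda\ge\gamma$, strict convexity and $E(\kappa_0)=0$ give $h<\kappa_0\le\lambda/2$ on $(0,\kappa_0)$. In this case we set $\Omega_c=0$.

If $\lambda<\gamma$, then $h(\kappa_0)>\lambda/2$. There is therefore a unique $\kappa_c\in(0,\lambda/2)$ with $h(\kappa_c)=\lambda/2$, and we set $\Omega_c=\sqrt{E(\kappa_c)}>\nu$. Explicitly, $r=\kappa_c/\lambda$ is the root in $(0,1/2)$ of

$$
1-4r+2r^2+8\frac{\lambda}{\gamma}\,r^3(1-r)=0. \tag{8}
$$

## 4. Non-Markovianity

We use the Breuer–Laine–Piilo measure [2], $N=\sup\int_0^\infty[\dot D]_+\,dt$. Here $D$ is the trace distance between two evolved states, $[\,\cdot\,]_+$ denotes the positive part, and the supremum runs over pairs of initial states.

Suppose the initial excited populations differ by $d_1$ and the off-diagonal elements by $d_2$. Then $D=(d_1^2C^4+|d_2|^2C^2)^{1/2}$ with $d_1^2+|d_2|^2\le1$. It follows that $0\le\partial D/\partial C\le2$. Moreover, $D=C$ for antipodal states on the equator of the Bloch sphere. Therefore

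$$
\int_0^\infty[\dot C]_+\,dt\le N\le2\int_0^\infty[\dot C]_+\,dt . \tag{9}
$$

In particular, the resting qubit is Markovian exactly when $\lambda\ge\gamma$.

## 5. Results and discussion

### 5.1 The optimal decay rate

Define

$$
\kappa_*(\Omega)=
\begin{cases}
\kappa_u(\Omega), & \Omega\ge\Omega_c,\\[4pt]
\Big(1-\dfrac{\Omega^2}{\Omega_c^2}\Big)\dfrac\lambda2+\dfrac{\Omega^2}{\Omega_c^2}\,\kappa_c, & \Omega<\Omega_c .
\end{cases} \tag{10}
$$

**Theorem 1.** *Let $\gamma,\lambda,\Omega>0$, and put $\bar\kappa=\kappa_u(\max\{\Omega,\Omega_c\})$.*

*(a) For every $T>0$, every trajectory satisfying (4) has*

$$
C(T)\le K\,e^{-\kappa_*T},\qquad K=\frac{g^2+\bar\kappa^2}{g^2-\bar\kappa^2}. \tag{11}
$$

*If $\lambda<\gamma$, one may also take $K=(1-\lambda/\gamma)^{-1/2}$.*

*(b) There is a constant $K'>0$ such that, for all large $T$, some trajectory satisfying (4) has $C(T)\ge K'e^{-\kappa_*T}$. For $\Omega\ge\Omega_c$ this is uniform motion. For $\Omega<\Omega_c$ it is rest followed by uniform motion at the speed $\Omega_c/k_0$.*

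*(c) Let $\mathcal Z=\{\Omega\}$ if $\Omega>\Omega_c$, and $\mathcal Z=\{0,\Omega_c\}$ otherwise. If a family of trajectories satisfies (4) and $-T^{-1}\ln C(T)\to\kappa_*$ as $T\to\infty$, then*

$$
\frac1T\int_0^T\mathrm{dist}\big(|\delta(t)|,\mathcal Z\big)^2dt\to0 .
$$

Parts (a) and (b) show that $\kappa_*$ is the exact optimal rate. Part (c) shows that it can be reached only by using, asymptotically, the speeds in (b).

For $\lambda\ge\gamma$, uniform motion is optimal at every energy. For $\lambda<\gamma$, it is strictly suboptimal on the whole range $0<\Omega<\Omega_c$. When $\nu<\Omega<\Omega_c$, this follows from the strict convexity of $\kappa_u$. When $0<\Omega\le\nu$, all real roots of $E(\kappa)=\Omega^2$ lie in $[\lambda/2,\lambda)$, and the value $\lambda/2$ occurs only for $\Omega=\nu$. A complex pair has real part $\lambda-\kappa/2>\lambda/2$, where $\kappa$ is the real root.

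Thus *uniform motion with $0<\Omega<\nu$ gives a larger decay rate than rest*. At long times, the improvement with velocity reported in Ref. [3] fails in this range. The optimal rate $\kappa_*$, by contrast, decreases strictly with $\Omega$ for all parameters.

In the good-cavity limit $\lambda/\gamma\to0$ at fixed $\Omega/g$, Eq. (8) gives $r\to1-1/\sqrt2$, and

$$
\frac{\kappa_*}{\lambda}\to
\begin{cases}
\dfrac12-\dfrac{3-2\sqrt2}{2}\,\dfrac{\Omega^2}{g^2}, & \Omega^2\le(1+\sqrt2)g^2,\\[8pt]
\dfrac{g^2}{g^2+\Omega^2}, & \Omega^2\ge(1+\sqrt2)g^2 .
\end{cases}
$$

At $\Omega^2=g^2/2$, for example, uniform motion has the rate $2\lambda/3$ and the optimal motion has the rate $(2\sqrt2-1)\lambda/4\approx0.457\lambda$. The prefactor in (11) is close to one: for the width $\lambda=0.01\gamma$ used in Ref. [3], one may take $K<1.006$ at every speed.

### 5.2 A bound along every trajectory

The proof rests on a function of the state whose rate of change is controlled by the instantaneous kinetic energy. The general strategy is that of storage functions [16] and of extremal norms for switched linear systems [17]. The difficulty here is that at $\kappa=\kappa_c$ one function must be exact both for uniform motion and for the Rabi oscillation at rest.

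**Lemma.** *Let $\kappa\in(0,\kappa_0)$, let $\mu,h$ be given by (7), and assume $h\le\lambda/2$. Define $0<\zeta_0\le\zeta_1$ by*

$$
\tanh\zeta_1=\kappa/g,\qquad \tanh2\zeta_0=\min\{\tanh2\zeta_1,\ \lambda/(2g)\}.
$$

*There is a locally Lipschitz function $S$ on $\mathbb R^3\setminus\{0\}$ such that*

$$
\big|S(X)-\ln|X|\big|\le\zeta_1,\qquad S(X)-S(1,0,0)\ge\ln\frac{|A|}{\cosh2\zeta_0}. \tag{12}
$$

*Along every nonzero solution of (2), for almost every $t$,*

$$
\dot S\le\mu\delta^2-h. \tag{13}
$$

*Proof.* Choose the unit of time so that $g=1$.

**Step 1: definition of $S$.** Introduce the hyperbolic rotation

$$
A_\zeta=A\cosh\zeta-x\sinh\zeta,\qquad x_\zeta=x\cosh\zeta-A\sinh\zeta,\qquad Q_\zeta=A_\zeta^2+x_\zeta^2 .
$$

Put $\sigma=\sinh\zeta_0$ and $p_1=1-\sigma^2/\sinh^2\zeta_1\in[0,1)$. Define $\zeta(p)$ on $[0,1]$ by

$$
\sinh\zeta(p)=\frac{\sigma}{\sqrt{1-p}}\quad(p\le p_1),\qquad \zeta(p)=\zeta_1\quad(p\ge p_1).
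$$

Then set

$$
S(X)=\max_{0\le p\le1}\Phi(p,X),\qquad
\Phi=\frac{1-p}{2}\ln\frac{Q_{\zeta(p)}}{1-p}+\frac p2\ln\frac{y^2}{p}, \tag{14}
$$

where a term with zero weight is omitted.

If $Q_{\zeta(p)}$ were replaced by $A^2+x^2$, the maximum would be $\ln|X|$. Since $e^{-2\zeta_1}\le Q_{\zeta(p)}/(A^2+x^2)\le e^{2\zeta_1}$, the first part of (12) follows. For the second part, note that $S(1,0,0)=\frac12\ln\cosh2\zeta_0$, that $S\ge\frac12\ln Q_{\zeta_0}$, and that $Q_{\zeta_0}\ge A^2/\cosh2\zeta_0$.

**Step 2: the maximizers.** If $y=0$, the maximizer is $p=0$. If $A=x=0$, it is $p=1$. Otherwise write $\zeta=\zeta(p)$ and

$$
(A_\zeta,x_\zeta)=\sqrt{Q_\zeta}\,(\cos\theta,\sin\theta),\qquad e^{2\chi}=\frac{(1-p)y^2}{p\,Q_\zeta}.
$$

Since $\partial_\zeta Q_\zeta=-4A_\zeta x_\zeta$, we have

$$
\partial_p\Phi=\chi-(1-p)\zeta'(p)\sin2\theta .
$$

This tends to $+\infty$ as $p\to0$ and to $-\infty$ as $p\to1$, so every maximizer is interior. The factor $(1-p)\zeta'$ equals $\frac12\tanh\zeta$ below $p_1$ and zero above it. Hence at any maximizer

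$$
\chi=\eta\sin2\theta\quad\text{for some }\eta\in[0,\tfrac12\tanh\zeta]. \tag{15}
$$

This includes a maximizer at $p_1$, where zero lies between the two one-sided derivatives.

To see that $S$ is locally Lipschitz, substitute $p=qy^2/(A^2+x^2+qy^2)$. By (15), it suffices to maximize over $|\ln q|\le1+2\zeta_1$. In terms of $q$,

$$
\Phi=\frac12\ln(A^2+x^2+qy^2)-\frac p2\ln q+\frac{1-p}2\ln\frac{Q_{\zeta(p)}}{A^2+x^2}.
$$

The last logarithm is a bounded Lipschitz function of $p$ and of the polar angle of $(A,x)$. Its prefactor vanishes quadratically on the $y$ axis. These functions are therefore locally Lipschitz in $X\ne0$, uniformly in $q$, and so is their maximum.

**Step 3: the time derivative.** By Step 2, $S(X(t))$ is absolutely continuous. Take a time at which it is differentiable and (2) holds, and fix a maximizer $p$ at that time. The function $\Phi(p,X(t))$ touches $S(X(t))$ from below there, so their derivatives agree.

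Let $G(\zeta)=\sinh2\zeta-\lambda\sinh^2\zeta$. At fixed $\zeta$, Eq. (2) gives

$$
\begin{aligned}
\tfrac12\dot Q_\zeta&=-GA_\zeta^2-(\lambda-G)x_\zeta^2+\delta y\,(A_\zeta\sinh\zeta-x_\zeta\cosh\zeta),\\
y\dot y&=-\lambda y^2+\delta y\,(A_\zeta\sinh\zeta+x_\zeta\cosh\zeta).
\end{aligned}
$$

Inserting these into (14), we obtain

$$
\dot S=-\lambda p-(1-p)\big[G\cos^2\theta+(\lambda-G)\sin^2\theta\big]+2\delta W, \tag{16}
$$

where

$$
W=\mathrm{sgn}(y)\sqrt{p(1-p)}\,\big(\sinh\zeta\cosh\chi\cos\theta-\cosh\zeta\sinh\chi\sin\theta\big).
$$

Equation (16) also holds for $p=0$ and $p=1$, with $W=0$. For $p=1$ the angle $\theta$ is arbitrary.

We claim that

$$
W^2\le p(1-p)\sinh^2\zeta\,\cos^2\theta . \tag{17}
$$

By (15), $|W|$ is unchanged when the sign of $\sin\theta$ or $\cos\theta$ is reversed. The claim is immediate if $\chi=0$, so we may assume $\sin\theta,\cos\theta,\chi>0$. Then (17) is equivalent to the pair of inequalities

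$$
\tanh\tfrac\chi2\,\tanh\zeta\cos\theta\le\sin\theta,\qquad \tanh\tfrac\chi2\,\sin\theta\le\tanh\zeta\cos\theta .
$$

Both follow from $\tanh(\chi/2)\le\chi/2\le\tanh\zeta\sin\theta\cos\theta$, which is a consequence of (15).

Completing the square in $\delta$ and using (17), we find

$$
\dot S+h-\mu\delta^2\le-\mu\Big(\delta-\frac W\mu\Big)^2+R,\qquad R=R_1(p)\cos^2\theta+R_2(p)\sin^2\theta . \tag{18}
$$

Here, with $\zeta=\zeta(p)$,

$$
R_1=h-\lambda p-(1-p)G+\frac{p(1-p)\sinh^2\zeta}{\mu},\qquad R_2=h-\lambda+(1-p)G .
$$

**Step 4: $R_1$ and $R_2$ are nonpositive.** Let $\Lambda=\lambda-\kappa$, $u=\kappa(1-\kappa\Lambda)$ and $w=\Lambda(1-\kappa^2)$. All three are positive. Equations (5) and (7) give $E(\kappa)=\Lambda u/\kappa^2$ and $\mu=\kappa^2/(u+w)$. With $p_0=u/(u+w)\in(0,1)$, it follows that

$$
h-\kappa=\mu E(\kappa)=\Lambda p_0,\qquad G(\zeta_1)=\kappa+\frac{\Lambda p_0}{1-p_0},\qquad \frac{\sinh^2\zeta_1}{\mu}=\frac{\Lambda}{1-p_0}. \tag{19}
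$$

Substituting these values, we get

$$
R_1(p)=-\frac{\Lambda\,(p-p_0)^2}{1-p_0}\le0\qquad(p_1\le p\le1). \tag{20}
$$

Next, $G(\zeta)=\frac\lambda2+(\tanh2\zeta-\frac\lambda2)\cosh2\zeta$. Hence $G(\zeta_0)\le\lambda/2$, with equality if $p_1>0$. On $[0,p_1]$ we have

$$
(1-p)G=2\sigma\sqrt{1+\sigma^2-p}-\lambda\sigma^2,\qquad p(1-p)\sinh^2\zeta=\sigma^2p . \tag{21}
$$

If $p_1>0$, then $R_1$ is strictly convex on $[0,p_1]$ by (21). At the endpoints, $R_1(0)=h-\lambda/2\le0$ and $R_1(p_1)\le0$. So $R_1<0$ on $(0,p_1)$.

Finally, $(1-p)G$ is strictly decreasing on $[0,1]$, by (21) and because $G(\zeta_1)>0$. Thus $R_2(p)\le h-\lambda+G(\zeta_0)\le h-\lambda/2\le0$, and $R_2(p)<0$ for $p>0$.

Inequality (18) now gives (13). ∎

### 5.3 Proof of Theorem 1

**(a)** Apply the Lemma with $\kappa=\bar\kappa$. By Sec. 3, $h\le\lambda/2$, and $h-\mu\Omega^2=\kappa_*$ in both cases of (10). Integrating (13) and using (4) and (12), we obtain

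$$
C(T)\le\cosh(2\zeta_0)\,e^{-\kappa_*T},\qquad |X(T)|\le e^{2\zeta_1}e^{-\kappa_*T}. \tag{22}
$$

The two values of $K$ follow from $\zeta_0\le\zeta_1$ and from $\tanh2\zeta_0\le\lambda/(2g)=\sqrt{\lambda/\gamma}$.

**(b)** For $\Omega\ge\Omega_c$ the claim is Eq. (6). For $\Omega<\Omega_c$, let $t_1$ be the smallest multiple of $\pi/\nu$ that is at least $(1-\Omega^2/\Omega_c^2)T$. For large $T$ we have $t_1<T$. Take $\delta=0$ up to $t_1$ and $\delta=\Omega_c$ afterwards, so that (4) holds.

At rest, $y=0$ and $x=(g/\nu)e^{-\lambda t/2}\sin\nu t$. Hence $X(t_1)=\pm e^{-\lambda t_1/2}(1,0,0)$. By (6), for large $T$,

$$
C(T)\ge\tfrac12|Z|\,e^{-\lambda t_1/2-\kappa_c(T-t_1)}\ge\tfrac12|Z|\,e^{-\pi\lambda/(2\nu)}\,e^{-\kappa_*T}.
$$

**(c)** Step 4 shows that $R$ can vanish in only two ways.

- One is $p=p_0\ge p_1$ with $\sin\theta=0$. Then $\chi=0$, and (19) gives $W^2/\mu^2=E(\bar\kappa)$.
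- The other is $p=0$ with $h=\lambda/2$, which requires $\Omega\le\Omega_c$. Then $W=0$.

In both cases $|W|/\mu\in\mathcal Z$. The quantities $R$ and $|W|$ are continuous functions of $(p,\theta,\eta)$ on a compact set. For each $\varepsilon>0$ there is therefore a constant $M$ with $\mathrm{dist}(|W|/\mu,\mathcal Z)^2\le\varepsilon-MR$. By (18), with $M'=2\max\{M,1/\mu\}$,

$$
\mathrm{dist}(|\delta|,\mathcal Z)^2\le2\varepsilon+M'\,(\mu\delta^2-h-\dot S).
$$

By (4) and (12), the integral of the last bracket over $[0,T]$ is at most $\ln K-\kappa_*T-\ln C(T)$, which is $o(T)$. Since $\varepsilon$ is arbitrary, the claim follows. ∎

### 5.4 Non-Markovianity of a fast qubit

Reference [3] found that uniform motion protects coherence at the expense of memory effects. Periodic driving, on the other hand, is known to be able to amplify non-Markovianity [18–20]. The next result gives the order of the largest effect that motion can have. Throughout, $\gamma$ and $\lambda$ are fixed and $\Omega\to\infty$.

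**Theorem 2.** *(a) Every trajectory that satisfies (4) for all $T$ has $N\le[1+o(1)]\,\Omega/\lambda$, uniformly over such trajectories.*

*(b) Fix a small $\epsilon>0$. The motion $\delta(t)=\Omega(1-\epsilon\sin^2\Omega t)$ satisfies (4) for all $T$, and*

$$
N\ge\Big[\frac{\epsilon}{3\pi}+O(\epsilon^2)+o(1)\Big]\frac\Omega\lambda,\qquad
\limsup_{t\to\infty}\frac{-\ln C(t)}{t}\le\big[1+O(\epsilon)+o(1)\big]\kappa_* .
$$

*Proof.* (a) Multiply (3) by $e^{\kappa_*t}$, integrate by parts and use (22). This gives

$$
2\lambda\int_0^\infty e^{\kappa_*t}x^2\,dt\le1+\kappa_*\int_0^\infty e^{\kappa_*t}|X|^2\,dt\le1+e^{4\zeta_1}.
$$

Since $\int_0^\infty\dot C\,dt=-1$, Eq. (9) and the Cauchy–Schwarz inequality yield

$$
N\le\int_0^\infty|\dot C|\,dt=g\int_0^\infty|x|\,dt\le g\sqrt{\frac{1+e^{4\zeta_1}}{2\lambda\kappa_*}} .
$$

The claim follows because $\zeta_1\to0$ and $\kappa_*\sim g^2\lambda/\Omega^2$.

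(b) Put $\tau=\Omega t$, $f(\tau)=1-\epsilon\sin^2\tau$ and $\xi=\Omega(x+iy)/(gA)$. As long as $A>0$,

$$
\frac{d\xi}{d\tau}=1+\Big(if-\frac\lambda\Omega\Big)\xi+\frac{g^2}{\Omega^2}\,\xi\,\mathrm{Re}\,\xi,\qquad \xi(0)=0. \tag{23}
$$

Since $\int_0^\pi f\,d\tau\notin2\pi\mathbb Z$, the equation $\xi_0'=1+if\xi_0$ has a unique $\pi$-periodic solution. Expanding it in $\epsilon$ gives $\xi_0=i+O(\epsilon)$ and $\mathrm{Re}\,\xi_0=-\frac\epsilon3\sin2\tau+O(\epsilon^2)$. Equation (23) without its last term likewise has a periodic solution $\xi_\Omega=\xi_0+O(1/\Omega)$.

Let $B=2\max|\xi_0|+1$. While $|\xi|\le B$, variation of constants gives

$$
|\xi-\xi_\Omega|\le|\xi_\Omega(0)|\,e^{-\lambda t}+\frac{B^2g^2}{\lambda\Omega}.
$$

For large $\Omega$ this keeps $|\xi|$ strictly below $B$. The estimate therefore holds for all $t$, and $A$ never vanishes. In particular, $\xi=\xi_0+O(1/\Omega)$ uniformly for $t\ge\lambda^{-1}\ln(\Omega/\lambda)$.

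Now $A=|X|\,[1+O(\Omega^{-2})]$. By (3), $d\ln|X|/dt=-(g^2\lambda/\Omega^2)[|\xi|^2+O(\Omega^{-2})]$. Writing $\langle\cdot\rangle$ for the average over a period, we obtain, uniformly in $t\ge0$,

$$
\ln C(t)=-\frac{g^2\lambda}{\Omega^2}\big[\langle|\xi_0|^2\rangle+O(1/\Omega)\big]t+o(1).
$$

This proves the statement about the decay rate.

Finally, $\dot C=-(g^2/\Omega)\,C\,\mathrm{Re}\,\xi$. Summing the lower bound in (9) over the periods after the transient gives

$$
N\ge\frac\Omega\lambda\left[\frac{\langle[-\mathrm{Re}\,\xi_0]_+\rangle}{\langle|\xi_0|^2\rangle}+o(1)\right].
$$

The ratio of averages equals $\epsilon/(3\pi)+O(\epsilon^2)$. ∎

The loss of memory effects at high speed thus depends on the motion being uniform. A ripple of arbitrarily small fixed relative amplitude makes $N$ diverge linearly with the speed, while the decay rate stays close to the optimum.

### 5.5 Extensions

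**Three-dimensional motion and many modes.** Replace the cosine in (1) by $\int\cos[\mathbf k\cdot(\mathbf r(t)-\mathbf r(t'))]\,dP(\mathbf k)$, where $P$ is any probability distribution on the sphere $|\mathbf k|=k_0$. Then Theorem 1(a) holds with $\delta^2$ in (4) replaced by $\int(\mathbf k\cdot\dot{\mathbf r})^2dP$.

To prove this, let $\dot\psi_{\mathbf k}=gA+(i\mathbf k\cdot\dot{\mathbf r}-\lambda)\psi_{\mathbf k}$ with $\psi_{\mathbf k}(0)=0$, and set

$$
x=\mathrm{Re}\!\int\psi_{\mathbf k}\,dP,\qquad y=\Big(\int|\psi_{\mathbf k}-x|^2dP\Big)^{1/2},\qquad j=\int\mathbf k\cdot\dot{\mathbf r}\;\mathrm{Im}\,\psi_{\mathbf k}\,dP .
$$

Then $\dot A=-gx$, $\dot x=gA-\lambda x-j$ and $y\dot y=jx-\lambda y^2$. So (2) holds almost everywhere with $\delta=j/y$, taking $\delta=0$ where $y=0$. The Cauchy–Schwarz inequality gives $\delta^2\le\int(\mathbf k\cdot\dot{\mathbf r})^2dP\le k_0^2|\dot{\mathbf r}|^2$. Consequently, curved paths and other distributions of mode directions cannot improve on $\kappa_*$ at the same kinetic energy.

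**The term neglected in (1).** Keeping it replaces $\delta$ in (2) by $(1-i\lambda/\omega_0)\delta$. This is a perturbation of norm $\lambda|\delta|/\omega_0$. By the Lemma, the unperturbed propagator from $t'$ to $t$ has norm at most $e^{2\zeta_1}\exp\int_{t'}^t(\mu\delta^2-h)$. Duhamel's formula and Gronwall's inequality then give

$$
C(T)\le e^{2\zeta_1}\exp\big[-(\kappa_*-e^{2\zeta_1}\lambda\Omega/\omega_0)\,T\big].
$$

The correction to the rate is of order $\lambda v/c$. In Ref. [3], $v/c$ is of order $10^{-7}$ or smaller.

## 6. Conclusion

We have found the smallest decay rate of coherence that motion of given mean kinetic energy can produce in a resonant leaky cavity. It is given by Eq. (10) for every coupling strength. When the resting qubit is Markovian, constant velocity is always optimal. When it is non-Markovian, constant velocity is optimal only from a critical speed upward, and a smaller energy budget is best spent at that speed during part of the storage time. Nearly optimal protection is also compatible with a non-Markovianity proportional to the speed, which is the largest possible order.

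These results concern the continuum limit used in Ref. [3], with classical motion and zero temperature. In that limit the kernel depends only on displacements, so placing the qubit at a field node is not an available strategy. Theorem 1 fixes the optimal exponent exactly, and it fixes the optimal coherence at large $T$ up to a factor independent of $T$. The corresponding problems for detuned and thermal cavities are not treated here.

## References

1. H.-P. Breuer and F. Petruccione, *The Theory of Open Quantum Systems* (Oxford University Press, 2002).
2. H.-P. Breuer, E.-M. Laine and J. Piilo, Phys. Rev. Lett. **103**, 210401 (2009).
3. A. Mortezapour, M. Ahmadi Borji, D. Park and R. Lo Franco, *Non-Markovianity and coherence of a moving qubit inside a leaky cavity*, arXiv:1705.00887.
4. A. Mortezapour, M. Ahmadi Borji and R. Lo Franco, arXiv:1702.07996.
5. D. Park, arXiv:1703.09341.
6. F. Nosrati, A. Mortezapour and R. Lo Franco, Phys. Rev. A **101**, 012331 (2020).
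7. S. Golkar, M. K. Tavassoly and A. Nourmandipour, arXiv:1905.07604.
8. M. Hadipour, S. Haseli, H. Dolatkhah, S. Haddadi and A. Czerwinski, Photonics **9**, 875 (2022).
9. B. Šoda, P.-A. Graham, T. R. Perche and G. Singh, arXiv:2510.12771.
10. J. A. Krzywda *et al.*, arXiv:2602.09179.
11. G. Gordon, G. Kurizki and D. A. Lidar, Phys. Rev. Lett. **101**, 010403 (2008).
12. J. Clausen, G. Bensky and G. Kurizki, Phys. Rev. Lett. **104**, 040401 (2010).
13. Q. Ansel, J. Fischer, D. Sugny and B. Bellomo, arXiv:2203.15553.
14. B. M. Garraway, Phys. Rev. A **55**, 2290 (1997).
15. T. Baumgratz, M. Cramer and M. B. Plenio, Phys. Rev. Lett. **113**, 140401 (2014).
16. J. C. Willems, Arch. Ration. Mech. Anal. **45**, 321 (1972).
17. N. E. Barabanov, Autom. Remote Control **49**, 152 (1988).
18. P. M. Poggi, F. C. Lombardo and D. A. Wisniacki, arXiv:1705.01126.
19. A. Mortezapour and R. Lo Franco, arXiv:1801.02165.
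20. P. Follia, B. Vacchini and H.-P. Breuer, arXiv:2510.25875.
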